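\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cX}{\mathcal X}
\newcommand{\sF}{\mathsf F}
\newcommand{\sG}{\mathsf G}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\pr}{\mathrm{pr}}
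\newcommand{\Exts}{\mathbf{Ext}}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Nil}{Nil}
\DeclareMathOperator{\Res}{Res}

\begin{document}
\title[Mirrors of upward flows beyond Borel type]{Mirrors of upward flows beyond Borel type\\ and Hodge numbers of Hecke eigensheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The mirror of a very stable upward flow in the moduli space of rank $n$ Higgs bundles is known when the fixed point has generically regular Higgs field. We compute the equivariant $K$-theory class of the mirror for fixed points of degree zero and arbitrary type, very stable or wobbly. The only hypothesis is an inequality on degrees, which is vacuous for cotangent fibres and in rank three. The answer is a finite sum of virtual classes of spaces of flags compatible with the Higgs field. As a consequence, we obtain the Hodge numbers, on bundles of degree zero, of the Hecke eigensheaf of every irreducible variation of Hodge structure. For a unitary local system, and in any degree, they are given by the $\chi_y$-genera of the hyperquot schemes of a very stable bundle.
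\end{abstract}

\maketitle

\section{Introduction}

Let $C$ be a smooth projective complex curve of genus $g\ge2$ with canonical bundle $K$. The moduli space $\cM$ of stable Higgs bundles of rank $n$ and degree zero on $C$ carries Hitchin's integrable system $h:\cM\to\cA_n$, whose generic fibres are Jacobians \cite{Hi}. The self-duality of these fibres was interpreted as mirror symmetry by Hausel--Thaddeus \cite{HT} and Kapustin--Witten \cite{KW}, and as a classical limit of the geometric Langlands correspondence by Donagi--Pantev \cite{DP}. It is realised by a Fourier--Mukai transform, and a basic problem is to find the transforms of Lagrangian subvarieties.

Hausel and Hitchin \cite{HH} proposed to study this problem for the \textbf{upward flows}
$$W_x^+=\{(E,\varphi)\in\cM:\lim_{\lambda\to0}(E,\lambda\varphi)=x\}$$
of the $\C^\times$-action. A fixed point $x$ is a graded Higgs bundle
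$$V=V_0\oplus\dots\oplus V_{\ell-1},\qquad\theta(V_{p-1})\subseteq V_p\otimes K.$$
We write $n_p\ge1$ and $d_p$ for the rank and degree of $V_p$. The point is of \textbf{Borel type} if every $n_p$ equals one, and \textbf{very stable} if $W_x^+$ is closed. When both hold, the mirror $\Lambda_x$ of $W_x^+$ is a tensor product of exterior powers of the universal bundle \cite[Theorem 1.5]{HH}. Gonz\'alez classified the very stable points of Borel type for all semisimple groups \cite{Go1} and in the parabolic setting \cite{Go2}, where he also computed mirror line bundles for $\mathrm{PGL}_n(\C)$.

These computations use Hecke transformations of the Hitchin section. A Hecke transformation does not change the Higgs field generically, so the method is confined to Borel type. The problem of the mirror of a very stable cotangent fibre, where $\theta=0$, is raised in \cite[Section 8.3]{HH}. The \textbf{main purpose} of this paper is to compute the class of the mirror for fixed points of every type.

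We now describe the answer. Put
$$m_p:=2g-2-d_{p-1}+d_p\qquad(1\le p\le\ell-1).$$
We call $x$ \textbf{moderate} if $m_p>0$ whenever $n_{p-1}$ and $n_p$ are both at least two. There is no condition for cotangent fibres, or in rank at most three. For any given ranks and degrees, the condition holds once $g$ is large.

Let $\cH_n=T^*\Bun_n$ be the classical stack of Higgs bundles. For $\mathbf e=(e_\ell,\dots,e_n)$, let $Y_{\mathbf e}$ be the stack of flags of subsheaves $E_\ell\subset\dots\subset E_n$, where $E_k$ is a vector bundle of rank $k$ and degree $e_k$. Let $Z_{\mathbf e}$ classify such a flag together with a Higgs field $\varphi$ on $E_n$ satisfying $\varphi(E_k)\subseteq E_{k-1}K$ for $k>\ell$. We have maps
$$\Bun_\ell\xleftarrow{\ \beta\ }Y_{\mathbf e}\xrightarrow{\ \alpha\ }\Bun_n,\qquad\cH_\ell\xleftarrow{\ \beta\ }Z_{\mathbf e}\xrightarrow{\ \alpha\ }\cH_n.$$
The maps $\alpha$ are projective, and $Z_{\mathbf e}$ has a virtual structure sheaf $\cO^{\vir}=\beta^!\cO_{\cH_\ell}$ (Section \ref{sechodge}). Fix $c\in C$ and set
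\begin{gather*}
\cD:=\omega_{Y_{\mathbf e}/\Bun_n}\otimes\omega_{\Bun_n}^{1/2}\otimes\omega_{\Bun_\ell}^{-1/2},\\
\Lambda_{\mathbf m}(E):=(\det E_c)^{-\frac1\ell\sum pm_p}\otimes\bigotimes_{p=1}^{\ell-1}(\wedge^pE_c)^{\otimes m_p}.
\end{gather*}
Finally, choose a list $p_{\ell+1},\dots,p_n$ in which each $p$ occurs $n_p-1$ times, and set
$$\nu(\mathbf e):=\sum_{k=\ell+1}^n\bigl(e_{k-1}-p_k(e_k-e_{k-1})\bigr).$$
We write $\chi_t$ for the character of a graded vector space and $\doteq$ for equality up to a power of $t$.

\begin{theorem*}[Theorem \ref{main}]
Let $(n,g)\ne(2,2)$ and let $x\in\cM$ be a moderate fixed point. In equivariant $K$-theory modulo algebraic equivalence,
\begin{equation}\label{mainformula}
[\Lambda_x]\doteq\frac{\chi_t(\C[W_x^+])}{\chi_t(\C[\cA_\ell])\prod_p\binom\ell p_t^{m_p}}\ \sum_{\mathbf e}t^{\nu(\mathbf e)}\,\alpha_*\bigl(\cO^{\vir}_{Z_{\mathbf e}}\otimes\cD\otimes\Lambda_{\mathbf m}(E_\ell)\bigr).
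\end{equation}
\end{theorem*}

Here and below, $e_n$ is fixed and the sum runs over the $\mathbf e$ with all $e_k-e_{k-1}\le b$, for any sufficiently large $b$. It is a finite sum. For $\ell=n$ we recover the formula of Hausel and Hitchin, and for $\ell=1$ we obtain the class of the mirror of the cotangent fibre.

By Simpson's correspondence \cite{Si}, the fixed point $x$ comes from an irreducible complex variation of Hodge structure $\sigma$ on $C$. The Hecke eigensheaf $\Aut_\sigma$ of Drinfeld, Laumon and Frenkel--Gaitsgory--Vilonen \cite{La87,FGV} restricts to a variation of Hodge structure on the very stable bundles of degree $e$. Its rank is $\prod_{i=2}^ni^{(2i-1)(g-1)}$ for every $\sigma$ \cite{GR,HH}. Its Hodge polynomial $H^e_\sigma(t)$ does depend on $\sigma$. Donagi, Pantev and Simpson \cite{DPS} have studied the Higgs bundles of eigensheaves in rank two and genus two. We obtain the following in all ranks and genera.

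\begin{theorem*}[Theorem \ref{hodgenumbers}]
Let $\sigma$ be an irreducible variation of Hodge structure of rank $n$ with fixed point $x$, not necessarily moderate.
\begin{enumerate}
\item If $(n,g)\neq(2,2)$, and $Z_{\mathbf e}(x)$ is the fibre over $x$ of the space of full flags $(\ell=1)$, then
$$H^0_\sigma(t)\doteq(1-t)^{-(n^2-1)(g-1)}\sum_{\mathbf e}t^{e_1+\dots+e_{n-1}}\chi_t\bigl(Z_{\mathbf e}(x),\cO^{\vir}\otimes\cD\bigr).$$
\item If $\sigma$ is unitary, and $Q_{\mathbf e}$ are the hyperquot schemes of full flags of subsheaves in a very stable bundle of degree $e$, then
$$H^e_\sigma(t)\doteq\sum_{\mathbf e}(-t^{-1/2})^{\dim Q_{\mathbf e}}\sum_j(-t)^j\chi(Q_{\mathbf e},\Omega^j).$$
\item If $\sigma$ is unitary of rank two, the successive Hodge numbers are $2^g\binom{2g-2}{j}$ with $j\equiv e \bmod 2$.
\end{enumerate}
\end{theorem*}

The proof compares a cusp form with an Eisenstein series. Laumon's construction of $\Aut_\sigma$ makes sense for reducible $\sigma$, and the $K$-theory class of its associated graded depends only on the numbers $n_p$ and $d_p$. We may therefore replace $\sigma$ by the sum of a smaller variation and a constant one. The construction then gives an Eisenstein series plus two error terms. Each error term is divisible by a value of a Hodge-theoretic $L$-function, and moderation makes both values vanish. Repeating this, we reach Borel type.

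Several ideas come from earlier work. Numerical invariance refines the Euler characteristic argument of \cite[Section 6]{FGV}. The comparison of Fourier transforms with Eisenstein series, and the microlocal description of the construction, go back to Laumon \cite{La87,La90}. The right side of \eqref{mainformula} is a Hall product in the sense of \cite{PS}. We also need the Poincar\'e sheaf near the nilpotent cone. It was constructed for integral spectral curves by Arinkin \cite{Ar} and in rank two by Li \cite{Li}; see \cite{PT,To} for the expected general picture and recent progress. We prove the properties we need in Section \ref{secpoincare}.

We do not prove a formula for $[\Lambda_x]$ when $x$ is not moderate. The first such case is type $(2,2)$ with $d_0\ge g-1$.

The paper is organised as follows. Section \ref{sechiggs} treats fixed points and defines the Poincar\'e sheaf. Section \ref{seceigen} recalls Laumon's construction for Hodge modules. Section \ref{secpoincare} relates it to the Poincar\'e sheaf. Section \ref{secmain} proves the main theorem, and Section \ref{secnumbers} deduces the Hodge numbers.

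\section{Higgs bundles and the Poincar\'e sheaf}\label{sechiggs}

\subsection{Notation}
We regard equivariant sheaves on a cotangent stack $T^*X$ as graded sheaves, with linear functions in degree one. The variable $t$ records the degree. At a fixed point, $V_p$ has degree $p$.

For a smooth stack $X$ of finite type, $\sG(T^*X)$ denotes the Grothendieck group of graded coherent sheaves, tensored with $\mathbb Q(t)$, modulo \textbf{algebraic equivalence}. This means that we identify the derived fibres of any family over a smooth connected base. Chern characters on the stable locus and characters of fibres at stable fixed points factor through $\sG$. Identities on $\cH_n$ are meant over each connected open substack of finite type of $\Bun_n$. Any two square roots of $\omega_{\Bun_n}$ are algebraically equivalent, since they differ by a torsion line bundle from the Jacobian.

\subsection{Fixed points}
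The \textbf{numerical type} of a graded Higgs bundle is the collection $(n_p,d_p)$. For the stable fixed point associated to a variation $\sigma$, define
\begin{equation}\label{Lfunction}
h_j(\sigma):=(g-1)(n_j+n_{j+1})-d_j+d_{j+1},\quad L(\sigma,w):=\prod_j(1-t^jw)^{h_j(\sigma)}.
\end{equation}
The number $h_j(\sigma)$ is the dimension of $\mathbb H^1(V_j\otimes R\to V_{j+1}K\otimes R)$ for a general line bundle $R$ of degree zero. Hence $L(\sigma,w)$ is a polynomial in $w$, of degree $n(2g-2)$. Let $\C_p$ denote the constant variation of rank one whose Higgs bundle is $\cO_C$ in degree $p$.

\begin{lemma}\label{inequalities}
If $x$ is moderate, then $m_p\ge0$ for all $p$, and $m_p>0$ unless $n_{p-1}=n_p=1$.
\end{lemma}
\begin{proof}
By stability, $\theta:V_{p-1}\to V_pK$ is nonzero. If both ranks are one, it has $m_p$ zeros. If $n_p=1<n_{p-1}$, its kernel is a nonzero invariant subsheaf of degree at least $-m_p$, so $m_p>0$. The case $n_{p-1}=1<n_p$ is dual.
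\end{proof}

\begin{lemma}\label{smoothing}
Let $\tau$ be an irreducible variation with $h_{p-1}(\tau),h_p(\tau)>0$. There is an irreducible variation with the numerical type of $\tau\oplus\C_p$.
\end{lemma}
\begin{proof}
Let $V$ be the Higgs bundle of $\tau$, and place a general line bundle $R$ of degree zero in degree $p$. The obstruction space for graded deformations of $V\oplus R$ is dual to a space of endomorphisms of nonzero degree, so it vanishes. Thus the stack of graded Higgs bundles is smooth at this point.

Nearby objects are semistable. One which is not stable has an invariant subbundle of degree zero, which we can make graded by taking its limit under $\C^\times$. This subbundle is a deformation of $V$ or of $R$. The two stacks of such pairs are unobstructed for the same reason. Their dimensions fall short of that of the whole stack by $h_{p-1}(\tau)$ and $h_p(\tau)$, the dimensions of the graded extension groups between $V$ and $R$. So a general nearby object is stable.
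\end{proof}

\subsection{The Poincar\'e sheaf}
In this subsection $n\ge2$ and $(n,g)\ne(2,2)$. We regard $\cM$ as a smooth open substack of $\cH_n$. Recall that $\cH_n$ is a local complete intersection and that $h:\cH_n\to\cA_n$ is flat \cite[Section 2.2]{BD}. Put $\Nil:=h^{-1}(0)$. Line bundles are dense in the fibre of a reduced spectral curve \cite[Proposition 4.16.1]{Ng}. For an integral spectral curve the fibre is integral in each degree \cite{AIK}.

\begin{lemma}\label{geometry}
The stack $\cH_n$ is locally factorial. The stack $\cH_n\times_{\cA_n}\cM$ is normal, and irreducible in each degree. The pairs of line bundles on integral spectral curves form an open substack whose complement has codimension at least two. The preimage of a prime divisor in a smooth chart of $\cH_n$ is a prime divisor.
\end{lemma}
\begin{proof}
The non-integral spectral curves have codimension $2(n-1)(g-1)-1\ge3$, and are generically reduced. Line bundles on spectral curves are simple, so they are smooth points of $\cH_n$, as are all points over integral curves. Hence the singular locus has codimension at least four, and $\cH_n$ is locally factorial by \cite[XI, 3.14]{SGA}. The other claims follow from flatness of $h$, integrality of its fibres over integral curves, and Serre's criterion.
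\end{proof}

Fix $K^{1/2}$. For a Higgs bundle $y$ with spectral curve $\pi:\Sigma\to C$, let $L_y$ be its spectral sheaf twisted by $\pi^*K^{(1-n)/2}$. It has the same degree as $y$.

\begin{definition}
The \textbf{Poincar\'e sheaf} $\cP$ on $\cH_n\times_{\cA_n}\cM$ is the reflexive extension of the inverse Deligne pairing $\langle L_y,L_x\rangle^{-1}$. For a fixed point $x$, we put $\cP_x:=\cP|_{\cH_n\times\{x\}}$. The \textbf{mirror} $\Lambda_x$ is the direct image on $\cH_n$ of $\cP|_{\cH_n\times W_x^+}$.
\end{definition}

The sheaf $\cP$ is equivariant, and it is symmetric on $\cM\times\cM$. Proposition \ref{comparison} will show that it is flat over $\cM$ along $W_x^+$, with Cohen--Macaulay fibres. If $x$ is very stable, then $W_x^+\to\cA_n$ is finite \cite{HH}, so $\Lambda_x$ is a vector bundle on the stable locus. As $W_x^+$ is an affine space, the Koszul resolution of $x\in W_x^+$ gives
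\begin{equation}\label{koszul}
[\Lambda_x]=\chi_t(\C[W_x^+])\,[\cP_x].
\end{equation}
If $x$ is wobbly, $\Lambda_x$ need not be coherent. The same resolution exists, and we take \eqref{koszul} as the definition of $[\Lambda_x]$.

\section{Hecke eigensheaves as Hodge modules}\label{seceigen}

\subsection{Hodge modules and their associated graded}\label{sechodge}
We use mixed Hodge modules \cite{Sa1,Sa2}, with complex coefficients \cite{SS} and on stacks \cite{Tu}. We work with left $D$-modules and put $F_k=F^{-k}$ on a variation. A Hodge module $\mathcal F$ on a smooth stack $X$ defines a graded sheaf $\gr\mathcal F$ on $T^*X$. Its cycle is the characteristic cycle. It is Cohen--Macaulay, and Verdier duality corresponds, up to a power of $t$, to $\mathcal Ext^{\dim X}(-,\omega_X^{-1})$, computed on smooth charts \cite[5.1.13]{Sa1}.

On classes we set $\gr[\mathcal F]:=(-1)^{\dim X}[\gr\mathcal F]$, so that the constant sheaf goes to the zero section. The class of $\mathbb A^1$ goes to
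$$q:=t^{-1}.$$

Let $X'\xleftarrow{\beta}Y\xrightarrow{\alpha}X$ be maps of smooth stacks, with $\beta$ smooth and $\alpha$ projective. Put $Z=\alpha^*T^*X\times_{T^*Y}\beta^*T^*X'$. Let $\beta^!$ denote pull-back to $\beta^*T^*X'\subseteq T^*Y$ followed by derived pull-back along the codifferential of $\alpha$, computed on smooth charts of $X$. Strictness of direct images \cite{Sa1,Sa2} gives
\begin{equation}\label{pushforward}
\gr[\alpha_*\beta^*\mathcal F]=(-t)^{-\dim\alpha}\,\alpha_*\bigl(\omega_{Y/X}\otimes\beta^!\gr[\mathcal F]\bigr).
\end{equation}
On charts this comes from an isomorphism of complexes. The stack $Y_{\mathbf e}$ is smooth over $\Bun_\ell$, and for it $Z=Z_{\mathbf e}$ and
\begin{equation}\label{dimension}
\dim\alpha=\sum_{k=\ell+1}^n\bigl((k-1)(e_k-e_{k-1}-g+1)-e_{k-1}\bigr).
\end{equation}

We write classes of Hodge modules as functions, and direct images with compact support as integrals over the fibres. Coefficients are extended to $\mathbb Q(t)$ by taking Hodge polynomials. All identities are meant in families, and can be checked after stratifying. An integral over the stack $\Exts(M,N)$ of extensions means $q^{-\dim\Hom(M,N)}\int_{\Ext^1(M,N)}$.

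Let $\psi$ be the class on $\mathbb A^1$ equal to $1$ at the origin and to $(1-q)^{-1}$ elsewhere. If $\lambda$ is a nonconstant affine function on an affine space, then $\int\psi(\lambda)=0$.

\subsection{Laumon's sheaf and numerical equivalence}
Let $\Coh_k$ be the stack of coherent sheaves of rank $k$. A variation $\sigma$ on $C$ defines \textbf{Laumon's sheaf} $\cL_\sigma$ on $\Coh_0$. It is the intermediate extension of the variation with fibre $\bigotimes\sigma_{c_i}$ at $\bigoplus\cO_{c_i}$, for distinct points $c_i$. By \cite[Sections 3--4]{La87},
\begin{gather}
\cL_{\sigma\oplus\tau}(T)=\int_{T'\subseteq T}\cL_\sigma(T')\cL_\tau(T/T'),\label{product}\\
\int_{T\in\Exts(T'',T')}\cL_\sigma(T)=\cL_\sigma(T')\cL_\sigma(T'').\label{coproduct}
\end{gather}
Both come from isomorphisms between intermediate extensions from the locus of distinct points, so they hold for Hodge modules. The pull-back of $\cL_\sigma$ to $C^{(j)}$ is the symmetric power $\sigma^{(j)}$, whose cohomology is $\mathrm{Sym}^jR\Gamma(C,\sigma)$. Therefore
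\begin{equation}\label{zeta}
\sum_{j\ge0}w^j\int_{D\in C^{(j)}}\cL_\sigma(\cO_D)=L(\sigma,w).
\end{equation}

Consider a complex $f_!(\mathcal G\otimes u^*\cL_\sigma)$ on $X$, where $f:Y\to X$ is representable of finite type, $u$ maps $Y$ to the torsion sheaves of length $d$, and $\mathcal G$ does not depend on $\sigma$. It can be written as
\begin{equation}\label{kernel}
\bigl(\pr_*(\sigma^{\boxtimes d}\otimes\cK)\bigr)^{S_d},\qquad\pr:C^d\times X\to X,
\end{equation}
for an $S_d$-equivariant complex $\cK$ independent of $\sigma$. For $\cL_\sigma$ itself, $\cK$ is the direct image of the constant sheaf on the stack of torsion sheaves with a full flag. The general case follows by base change and the projection formula.

If $X$ is smooth and $V$ is the Higgs bundle of $\sigma$, the associated graded of \eqref{kernel} is
\begin{equation}\label{Phi}
\Phi_\cK(V):=\bigl(R\pr_*\mathrm{Dol}(V^{\boxtimes d}\otimes\gr\cK)\bigr)^{S_d},
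\end{equation}
where $\mathrm{Dol}$ is the graded de Rham complex along $C^d$. This expression makes sense for any family of Higgs bundles. It is a bounded complex with coherent cohomology, and it commutes with base change.

\begin{definition}
Let $\sF(X)$ be the $\mathbb Q(t)$-space of classes of mixed Hodge modules on $X$, modulo all classes $f_!(\mathcal G\otimes u^*(\cL_\sigma-\cL_{\sigma'}))$ with $\sigma$ and $\sigma'$ of the same numerical type.
\end{definition}

Pull-backs, products and integrals are well defined on these quotients.

\begin{lemma}\label{numerical}
For smooth $X$, the map $\gr$ induces a map $\sF(X)\to\sG(T^*X)$.
\end{lemma}
\begin{proof}
Two graded Higgs bundles of the same numerical type are joined by families over smooth connected bases: scale the Higgs field to zero, and then deform each $V_p$. Apply \eqref{Phi} to these families.
\end{proof}

\subsection{Laumon's construction}\label{seclaumon}
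Call a coherent sheaf \textbf{positive} if all its quotients of nonzero rank have slope greater than a large constant, chosen in terms of $g$ and $n$. If $M$ is positive and $M\to M'$ is generically surjective, then $M'$ is positive.

Let $\Coh'_k$ classify pairs $(M,s)$, with $M$ of rank $k$ and $s:K^{k-1}\to M$ injective. Over positive $M$, the spaces $\Hom(K^{k-1},M)$ form a vector bundle $\cE_k$. A point $\eta\in\Ext^1(M,K^k)$ of the dual bundle is the same as a pair $(M',s')\in\Coh'_{k+1}$ with $M'/s'=M$. Define
\begin{equation}\label{tower}
F^\sigma_1(M,s)=\cL_\sigma(M/s),\qquad F^\sigma_{k+1}(M',s')=\int_{s\in\cE_k}F_k^\sigma(M,s)\,\psi(\langle\eta,s\rangle),
\end{equation}
where $F_k^\sigma$ is extended by zero to non-injective $s$.

These are the classes of complexes $\mathcal F_k^\sigma$ of Hodge modules. Indeed, the second formula is the homogeneous Fourier transform \cite{La03}. It is the direct image along $\mathbb P(\cE_k)$ with kernel $Rj_*\C[-1]$, where $j$ is the inclusion of the complement of the incidence divisor.

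Let $\sigma$ be irreducible of rank $n$. We use the following results of \cite{FGV}, which are unconditional by \cite{Ga}.
\begin{itemize}
\item The extensions by zero are clean for $k<n$, and $\mathcal F_n^\sigma$ is a shifted perverse sheaf, irreducible in each degree.
\item Over positive sheaves, $\mathcal F_n^\sigma$ is the pull-back of a shifted perverse sheaf $S_\sigma$ on $\Coh_n$.
\item On $\Bun_n$, this perverse sheaf is a Hecke eigensheaf for upper modifications, with eigenvalue $\sigma$.
\end{itemize}
The characteristic cycle of the eigensheaf is the cycle of the scheme-theoretic fibre $\Nil$. This is \cite[Theorem 6.1.3]{GR}, whose hypothesis is proved for $\mathrm{GL}_n$ in \cite{GLC4}.

The forgetful map from $\Coh'_n$ is smooth with connected fibres over positive sheaves, so $S_\sigma$ is a shifted Hodge module by adjunction. Over vector bundles its fibres have class $q^{\operatorname{rk}\cE_n}-1$, which is invertible. Hence identities on $\Bun_n$ can be checked after choosing $s$.

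Let $\iota(E)=E^*\otimes K^{n-1}$. We put $\Aut_\sigma:=\iota^*S_\sigma$, which is the eigensheaf for lower modifications. It is defined on sufficiently negative bundles. Any bounded family becomes sufficiently negative after a twist by a line bundle, and the eigensheaf is invariant under such twists.

If the torsion sheaf at the bottom of \eqref{tower} has length $d$, then $\cE_k$ has rank $d-k^2(g-1)$ and every $\Coh'_k$ has dimension $d$. So the generic stalk of $S_\sigma$ lies in cohomological degree $\sum_{k<n}\operatorname{rk}\cE_k$. For $\Aut_\sigma$ on bundles of degree $e$, this degree has the parity of
\begin{equation}\label{parity}
\delta_n(e):=(n-1)e+\tbinom n2(g-1).
\end{equation}

\subsection{Torsion and Hecke transformations}
We need two properties of $S_\sigma$ with their exact powers of $q$.

\begin{lemma}\label{hecke}
Let $\sigma$ be irreducible of rank $n$. For a positive vector bundle $E$, a torsion sheaf $T$ and an effective divisor $D$,
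\begin{align}
S_\sigma(E\oplus T)&=q^{(n-1)\deg T}\cL_\sigma(T)\,S_\sigma(E),\label{torsion}\\
\int_{E'\supseteq E,\ \mathrm{div}(E'/E)=D}S_\sigma(E')&=q^{(n-1)\deg D}\cL_\sigma(\cO_D)\,S_\sigma(E),\label{upper}
\end{align}
where $E'$ runs over vector bundles.
\end{lemma}
\begin{proof}
We first claim that, for $(M,s)\in\Coh'_k$ with $M$ positive,
\begin{align}
\int_{\Exts(M/s,T)}F^\sigma_k(\tilde M,\tilde s)&=\cL_\sigma(T)F^\sigma_k(M,s),\label{below}\\
\int_{\Exts(T,M)}F^\sigma_k(\tilde M,s)&=q^{k\deg T}\cL_\sigma(T)F^\sigma_k(M,s).\label{above}
\end{align}
In \eqref{below}, an extension of $M/s$ by $T$ is viewed as an extension $\tilde M$ of $M$ by $T$ with a lift $\tilde s$ of $s$. For $k=1$, both follow from \eqref{coproduct}, since the fibres of $\Exts(T,M)\to\Exts(T,M/s)$ are affine spaces of dimension $\deg T$.

Now let $(M',s')$ be given by $\eta\in\Ext^1(M,K^k)$. By \eqref{tower}, the left side of \eqref{below} for $(M',s')$ is the integral of $F^\sigma_k(\tilde M,\tilde s)\psi(\langle\eta,s\rangle)$ over all $\tilde M\in\Exts(M,T)$ and all $\tilde s$, where $s$ is the image of $\tilde s$. Integrating first with $s$ fixed proves \eqref{below} by induction.

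For \eqref{above}, the fibre of $\Exts(T,M')\to\Exts(T,M)$ over $\tilde M$ consists of the $\tilde\eta\in\Ext^1(\tilde M,K^k)$ restricting to $\eta$. The integral of $\psi(\langle\tilde\eta,s\rangle)$ over this fibre vanishes unless $s$ lands in $M$, and then it equals $q^{\deg T}\psi(\langle\eta,s\rangle)$. This proves \eqref{above} by induction.

Take $k=n$ and $M=E$. In \eqref{below} the integrand is $S_\sigma(E\oplus T)$ and the stack has class $q^{-(n-1)\deg T}$. This gives \eqref{torsion}. In \eqref{above} take $T=\cO_c$. The split extension contributes $q^{n-1}\sigma_cS_\sigma(E)$, and the others contribute $q-1$ times the left side of \eqref{upper} for $D=c$. This proves \eqref{upper} for a point, and by iteration for any fixed reduced $D$.

Finally, as $D$ varies in $C^{(j)}$, the left side of \eqref{upper} has underlying complex a shift of $\sigma^{(j)}\boxtimes S_\sigma$ \cite[proof of Proposition 1.5]{FGV}. This perverse sheaf is irreducible, so the two sides of \eqref{upper} agree up to a constant monomial in each degree. The case of reduced $D$ shows that the monomial is $1$.
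\end{proof}

\section{The Hodge filtration and the Poincar\'e sheaf}\label{secpoincare}

Throughout this section $n\ge2$ and $(n,g)\ne(2,2)$. We write $\gr\Aut_\sigma$ for the associated graded of the underlying Hodge module, without the cohomological shift.

\subsection{Comparison}

\begin{proposition}\label{comparison}
Let $x\in\cM$ be a fixed point, with variation $\sigma$. Along $\cH_n\times W_x^+$, the sheaf $\cP$ is flat over $\cM$ with Cohen--Macaulay fibres. Over sufficiently negative bundles of degree $e$,
$$\gr\Aut_\sigma\simeq t^{c(x)}\cN_e\otimes\cP_x.$$
Here $\cN_e$ is a graded line bundle pulled back from $\Bun_n$ and independent of $x$, and the integer $c(x)$ is independent of $e$.
\end{proposition}
\begin{proof}
Let $B$ be the stack of pairs $(E,s)\in\Coh'_n$ with $E$ a positive vector bundle of fixed degree. Put $\cH_B=\cH_n\times_{\Bun_n}B\subset T^*B$ and
$$\cX=\cH_B\times_{\cA_n}\cM\subset T^*B\times\cM.$$
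Write $\mathcal F_k^\sigma$ in the form \eqref{kernel}, with kernel $\cK_k$. Let $\cP'$ be the complex on $T^*B\times\cM$ obtained by applying $\Phi_{\cK_n}$ to the universal Higgs bundle. Its derived fibre at $x$ is the pull-back of $\gr S_\sigma$. We ignore cohomological shifts, and also the sign of the Higgs field in the first factor, which does not affect graded sheaves on $T^*B$.

\emph{Step 1: $\cP'$ on an open set.} A covector at $(M',s')\in\Coh'_{k+1}$ is a map $\xi:M'\to MK$, where $M=M'/s'$. Its restriction to the fibre of $\cE_k^\vee$ is the section $s=\xi\circ s'\in\cE_k$. Suppose that $s$ is injective. Then the canonical isomorphism $T^*\cE_k^\vee\simeq T^*\cE_k$ sends $\xi$, up to signs, to the covector $M\to(M/s)K$ at $(M,s)$ induced by $\xi$. Indeed, on the stack of triples $(M',s',s)$ these two covectors differ by $d\langle\eta,s\rangle$, by additivity of the trace.

The kernel $Rj_*\C$ is an extension of the constant sheaf on the incidence divisor, twisted and shifted, by the constant sheaf on the whole space. The latter contributes only to covectors with $s=0$. Away from its zero section, the conormal bundle of the incidence divisor is the graph of the isomorphism above. By \eqref{pushforward}, the complexes $\gr\cK_{k+1}$ and $\gr\cK_k$ therefore correspond under this isomorphism, up to a line bundle which does not involve $C^d$.

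Let $\Omega\subset T^*B$ be the open set where this can be repeated $n-1$ times, ending in a line bundle with a section having $d$ distinct zeros. Then $\Omega$ is an open subset of $T^*C^{(d)}$, and its points are sets of $d$ points $z_i\in T^*C$. Over distinct zeros, $\cK_1$ is the constant sheaf on the graph of $C^d\to C^{(d)}$. So on $\Omega\times\cM$, up to a line bundle from $\Omega$, the complex $\cP'$ is the descent of the $d$-th external tensor power of the universal spectral sheaf.

Suppose the covector comes from a Higgs bundle $y=(E,\varphi)$. The successive sections are $s,\varphi s,\dots,\varphi^{n-1}s$, and $\sum z_i$ is the divisor of $s$ on the spectral curve of $y$. In particular $\Omega$ meets $\cH_B$, and the support of $\cP'$ contains a nonempty open subset of $\cX$. By Lemma \ref{geometry} it contains $\cX$. At pairs of line bundles $(y,x')$ in that open subset, the restriction of $\cP'$ to $\cX$ is
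\begin{equation}\label{abel}
\bigotimes_iL_{x'}|_{z_i}=\langle L_y\otimes\pi^*K^{(1-n)/2},L_{x'}\rangle,
\end{equation}
up to a line bundle from $\Omega$. This is $\iota^*\cP$ times a line bundle from $\cM$ which does not depend on the degree.

\emph{Step 2: $\cP'$ near $x$.} The derived fibre of $\cP'$ at $x$ is a Cohen--Macaulay sheaf. By the local criterion for flatness, in a neighbourhood of $T^*B\times\{x\}$ the complex $\cP'$ is a sheaf, flat over $\cM$, with Cohen--Macaulay fibres. Its cycle is $[\cX]$ plus an effective cycle. Its restriction to the fibre over $x$ is the characteristic cycle of $S_\sigma$, which is the pull-back of $[\Nil]$. This is already the restriction of $[\cX]$. So $\cX$ has multiplicity one, and no other component meets the fibre.

Hence there is an invariant open set $U$, containing $T^*B\times\{x\}$ for every fixed point $x$, on which $\cP'$ is a Cohen--Macaulay sheaf of rank one on $\cX$, flat over $\cM$. Every point of $T^*B\times W_x^+$ flows into $T^*B\times\{x\}$, so it lies in $U$.

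\emph{Step 3: identification.} On $U\cap\cX$, both $\cP'$ and $\iota^*\cP$ are reflexive of rank one. By Lemma \ref{geometry}, the divisors of $\cX$ outside $\Omega\times\cM$ are pull-backs of Cartier divisors on $\cH_B$. So \eqref{abel} shows that the two sheaves differ by the line bundle from $\cM$ found in Step 1 and by a graded line bundle $\cN$ from $\cH_B$. This proves the first assertion for sufficiently negative bundles. It follows for all bundles, since twisting $y$ changes $\cP$ by a line bundle from $\cM$.

Being graded, $\cN$ is pulled back from $B$. The stack $B$ is the complement of the zero section in a vector bundle of rank at least two, so $\cN$ comes from $\Bun_n$. Now restrict to $x$. The resulting isomorphism is homogeneous in $s$ and invertible for all $s\neq0$. It is therefore independent of $s$, and descends.
\end{proof}

\subsection{Fixed points of Borel type}
The next result is the computation of \cite[Theorem 1.5]{HH}, extended over the whole Hitchin base.

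\begin{proposition}\label{borel}
Each numerical type of stable fixed points of Borel type contains a point $x$ such that
$$\chi_t(\C[\cA_n])\prod_p\binom np_t^{m_p}\,[\cP_x]\doteq[\Lambda_{\mathbf m}]\quad\text{in }\sG(\cH_n),$$
with a power of $t$ independent of the degree. For the uniformising point $\bigoplus_pK^{(n-1)/2-p}$ we have $\cP_x\simeq\cO_{\Nil}$.
\end{proposition}
\begin{proof}
Choose distinct points $c_i\in C$ with labels $k_i$, the label $p$ being used $m_p$ times. Let $W$ classify a polynomial $a\in\cA_n$ together with a monic factor $b_i$ of $a(c_i)$ of degree $k_i$, for each $i$. It is finite and flat over $\cA_n$. The ring of its fibre $W_0$ over zero is the cohomology of a product of Grassmannians, with character $\prod\binom np_t^{m_p}$.

The $b_i$ define a finite subscheme $D$ of the spectral curve. Fix a line bundle $R$ on $C$ of degree $\frac1n\sum pm_p$. The sheaves $L=I_D\otimes\pi^*R$ form an equivariant family of Higgs bundles over $W$. The member $x$ at the vertex is a chain of line bundles whose $p$-th map has $m_p$ zeros. It has the required numerical type, so it is stable, and the family lies in $W_x^+$.

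By Proposition \ref{comparison}, the direct image $\Lambda'$ of $\cP|_{\cH_n\times W}$ is a maximal Cohen--Macaulay sheaf on $\cH_n$. Outside codimension two, the spectral curve is integral and smooth over the $c_i$, and $L_y$ is invertible. There $\cP|_{\cH_n\times W}$ is, up to a fixed character,
$$\langle\det E,R\rangle^{-1}\otimes\bigotimes_i\det\bigl(E_{c_i}/b_i(\varphi)E_{c_i}\bigr).$$
The natural map from $\wedge^{k_i}E_{c_i}$ to the direct image of the $i$-th factor is an isomorphism. Indeed, $E_{c_i}$ is a cyclic module, and the wedges of its monomial basis go to the Schur basis of the algebra of factors $b_i$. By reflexivity, $\Lambda'$ is $\langle\det E,R\rangle^{-1}\otimes\bigotimes\wedge^{k_i}E_{c_i}$ everywhere, up to the fixed character. This bundle is algebraically equivalent to $\Lambda_{\mathbf m}$.

Now restrict $\Lambda'$ to $\Nil$. On one hand its class is divided by $\chi_t(\C[\cA_n])$. On the other hand we obtain $\cP|_{\cH_n\times W_0}$, which by flatness has class $\chi_t(\C[W_0])[\cP_x]$. This proves the formula. With no points $c_i$ and $R$ trivial, $\Lambda'=\cO$ and $\cP_x=\cO_{\Nil}$.
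\end{proof}

\begin{lemma}\label{halfdensity}
In Proposition \ref{comparison}, $\cN_e$ is a square root of $\omega_{\Bun_n}^{-1}$ times a power of $t$ independent of $e$.
\end{lemma}
\begin{proof}
Let $\sigma$ be the uniformising variation, so that $\gr\Aut_\sigma\simeq t^{c(x)}\cN_e|_{\Nil}$. Normalise the duality $\mathbb D$ to fix the constant sheaf. The underlying local system of $\sigma$ is self-dual, and so is its eigensheaf, by cleanness. By irreducibility, $\mathbb D\gr\Aut_\sigma\simeq t^{j_e}\gr\Aut_\sigma$ in degree $e$, for some $j_e$.

Apply $\mathbb D$ to \eqref{upper} with $\deg D=1$. The left side is a direct image along a $\mathbb P^{n-1}$-bundle, which contributes a factor $t^{n-1}$. On the right side $\mathbb D\sigma=t^{1-n}\sigma$, so $q^{n-1}\sigma$ also contributes $t^{n-1}$. Hence $j_e$ is independent of $e$.

Since $\Nil$ is cut out of $\cH_n$ by a regular sequence of homogeneous functions, adjunction gives $\mathbb D\cO_{\Nil}\simeq t^{j}\omega_{\Bun_n}^{-1}|_{\Nil}$ with $j$ independent of $e$. So $\cN_e^2$ and $\omega_{\Bun_n}^{-1}$ agree on $\Nil$ up to a fixed power of $t$. Restrict to the zero section.
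\end{proof}

\section{Computation of the mirror}\label{secmain}

\subsection{Splitting off a constant variation}
The following proposition is the main step. It holds for all $n\geq 2$ and $g\ge2$.

\begin{proposition}\label{step}
Let $\sigma$ and $\tau$ be irreducible variations of ranks $n$ and $n-1$. Suppose that $\sigma$ has the numerical type of $\tau\oplus\C_p$, and that $h_{p-1}(\tau),h_p(\tau)>0$. Then, in $\sF(\Bun_n)$ and for sufficiently negative $E_n$,
$$\Aut_\sigma(E_n)\doteq\sum_{e_{n-1}}t^{(n-1-p)(e_n-e_{n-1})}\int_{E_{n-1}\subset E_n}\Aut_\tau(E_{n-1}).$$
The implicit power of $t$ does not depend on $e_n$. The terms with $e_n-e_{n-1}>4(n-1)(g-1)$ vanish.
\end{proposition}
\begin{proof}
Put $r=n-1$ and let $a$ be an indeterminate. Define $F_k^a$ by \eqref{tower}, starting from
$$\cL^a(T)=\int_{T'\subseteq T}a^{\deg T'}\cL_\tau(T/T').$$
These are polynomials in $a$. By \eqref{product} and the definition of $\sF$, the value of $F^a_n$ at $a=t^p$ is $F_n^\sigma$. We will compare $F_n^a$ with an Eisenstein series, working with Laurent series in $a^{-1}$. All sheaves are assumed to remain positive after twisting by $K^{-1}$, and $N$ always denotes a subsheaf of rank one.

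\emph{Step 1: the first error term.} For $M$ of rank one and any $s\in H^0(M)$, set
$$G_1(M,s)=\int_{s\in N\subseteq M}a^{\deg N}\cL_\tau(M/N).$$
This equals $F_1^a(M,s)$ when $s$ is injective. Otherwise $s$ is torsion and $G_1(M,s)=G_1(M/s,0)$.

To compute the latter, write $M/s=M^0\oplus T$ with $M^0$ a line bundle and $T$ torsion. A subsheaf $N$ is given by $T'=N\cap T$, its image $M^0(-D)$ in $M^0$, and a map $M^0(-D)\to T/T'$. The quotient by $N$ is the extension obtained from this map under the surjection
$$\Hom(M^0(-D),T/T')\to\Ext^1(M^0|_D,T/T').$$
So \eqref{coproduct} and \eqref{zeta} give
\begin{equation}\label{firsterror}
G_1(M,s)=L(\tau,a^{-1})\,a^{\deg M^0}\int_{T'\subseteq T}a^{\deg T'}q^{\deg(T/T')}\cL_\tau(T/T').
\end{equation}
Thus $G_1-F_1^a$ is $L(\tau,a^{-1})$ times a polynomial in $a$.

\emph{Step 2: Fourier transforms.} Let $G_2,\dots,G_n$ be the successive transforms \eqref{tower} of $G_1$. We claim that, for $k\ge2$,
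\begin{equation}\label{Gk}
G_k(M,s)=\int_{N\subset M}a^{\deg N}q^{\sum_{i=0}^{k-2}\chi(NK^{-i})}\,F^\tau_{k-1}\bigl((M/N)K^{-1},\bar s\bigr),
\end{equation}
where $\bar s$ is the image of $s$ in $M/N$. The right side vanishes when $s$ is not injective, so it is compatible with the extension by zero.

Let $(M',s')$ be given by $\eta\in\Ext^1(M,K^k)$, and fix $N\subseteq M$. First take $k=1$. The integral of $\psi(\langle\eta,s\rangle)$ over $s\in H^0(N)$ is $q^{h^0(N)}$ if $\eta|_N=0$, and zero otherwise. When $\eta|_N=0$, the lifts of $N$ to $M'$ form an affine space of dimension $h^1(N)$. The lifts of all $N$ are exactly the rank one subsheaves of $M'$ for which $\bar s'$ is injective, and the cokernel of $\bar s'$ is $M/N$. This proves \eqref{Gk} for $G_2$.

Now let $k\ge2$. The map $s\mapsto\bar s$ has kernel $H^0(NK^{1-k})$ and cokernel $H^1(NK^{1-k})$, of dimensions $h^0$ and $h^1$ say. Integration along the kernel gives zero unless $\eta|_N=0$, and then it gives a factor $q^{h^0}$.

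If $\eta|_N=0$, the lifts of $N$ to $M'$ correspond to the classes $\bar\eta\in\Ext^1(M/N,K^k)$ above $\eta$, with $\bar\eta$ the class of $M'/N$. These form an affine space under the dual of the cokernel. So the integral of $\psi(\langle\bar\eta,\bar s\rangle)$ over them vanishes unless $\bar s$ comes from some $s$, in which case it is $q^{h^1}\psi(\langle\eta,s\rangle)$. Therefore
$$\int_sF^\tau_{k-1}\bigl((M/N)K^{-1},\bar s\bigr)\psi(\langle\eta,s\rangle)=q^{h^0-h^1}\int_{\text{lifts}}F^\tau_k\bigl((M'/N)K^{-1},\bar s'\bigr).$$
This proves \eqref{Gk} for $G_{k+1}$.

\emph{Step 3: the second error term.} For a vector bundle $E$ of rank $n$, put
$$\mathrm{Eis}(E)=\int_{N\subset E}(aq^r)^{\deg N}S_\tau\bigl((E/N)K^{-1}\bigr).$$
Since $F_r^\tau$ is the pull-back of $S_\tau$, formula \eqref{Gk} says that $G_n(E,s)$ is a fixed power of $q$ times the part of this integral where $\bar s$ is injective.

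Write $N=\bar N(-D)$ with $\bar N$ saturated. By \eqref{torsion} and \eqref{zeta}, integrating over $D$ gives
\begin{equation}\label{saturated}
\mathrm{Eis}(E)=L(\tau,(aq)^{-1})\int_{\bar N}(aq^r)^{\deg\bar N}S_\tau\bigl((E/\bar N)K^{-1}\bigr).
\end{equation}
The section $\bar s$ fails to be injective for exactly one $\bar N$, namely the saturation of $s$, which has positive degree. Combining this with Step 1, we get
\begin{equation}\label{expansion}
\mathrm{Eis}=q^{\gamma}F_n^a+L(\tau,a^{-1})P_1(a)+L(\tau,(aq)^{-1})P_2(a),
\end{equation}
where $P_1,P_2$ are polynomials and $\gamma$ depends only on $n$ and $g$.

Hence $\mathrm{Eis}$ is a Laurent polynomial with no power of $a$ below $-r(2g-2)$, and we may set $a=t^p$. By \eqref{Lfunction}, the first $L$-value vanishes because $h_p(\tau)>0$, and the second because $h_{p-1}(\tau)>0$. So $\mathrm{Eis}=q^\gamma S_\sigma$ at $a=t^p$.

\emph{Step 4: removing the torsion.} Consider generically surjective maps $E\to E''$, with $E''$ a vector bundle of rank $r$. Such a map is given by its kernel $\bar N$ and an upper modification $E''\supseteq E/\bar N$. By \eqref{upper} and \eqref{zeta},
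$$\int_{E\to E''}(aq^r)^{\deg E-\deg E''}S_\tau(E''K^{-1})$$
equals the right side of \eqref{saturated}, hence equals $\mathrm{Eis}(E)$. Finally put $E=\iota(E_n)$ and $E''K^{-1}=\iota(E_{n-1})$. The maps $E\to E''$ become inclusions $E_{n-1}\subset E_n$, and
$$\deg E-\deg E''=e_{n-1}-e_n+r(2g-2).$$
This gives all the assertions.
\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{main}
Let $(n,g)\ne(2,2)$ and let $x\in\cM$ be a moderate fixed point. Over every open substack of finite type of $\Bun_n$ of fixed degree $e_n$, formula \eqref{mainformula} holds in $\sG(\cH_n)$. The sum is over the $\mathbf e$ with all $e_k-e_{k-1}\le b$, for any sufficiently large $b$.
\end{theorem}
\begin{proof}
Let $\sigma$ be the variation of $x$. By Lemma \ref{inequalities}, there is a chain of line bundles of degrees $d_0,\dots,d_{\ell-1}$ with nonzero maps. It is stable, since $d_p+\dots+d_{\ell-1}<0$ for $p>0$ by stability of $x$. Let $\sigma_\ell$ be its variation. Then
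\begin{gather*}
h_{-1}(\sigma_\ell)=g-1+d_0>0,\qquad h_{\ell-1}(\sigma_\ell)=g-1-d_{\ell-1}>0,\\
h_{p-1}(\sigma_\ell)=m_p\qquad(1\le p\le\ell-1).
\end{gather*}
By Lemma \ref{inequalities} again, $h_{p-1}(\sigma_\ell)$ and $h_p(\sigma_\ell)$ are positive whenever $n_p\ge2$.

Adding a constant variation does not decrease any $h_j$. So Lemma \ref{smoothing} gives irreducible variations $\sigma_k$, for $\ell<k\le n$, with the numerical type of $\sigma_{k-1}\oplus\C_{p_k}$. The last has the numerical type of $\sigma$, so we may take $\sigma_n=\sigma$.

Subsheaves of sufficiently negative bundles are sufficiently negative. We can therefore apply Proposition \ref{step} at each stage, truncating each sum at any $b\ge4(n-1)(g-1)$. We obtain the finite sum
\begin{equation}\label{iterated}
\Aut_\sigma\doteq\sum_{\mathbf e}t^{\sum_k(k-1-p_k)(e_k-e_{k-1})}\,\alpha_*\beta^*\Aut_{\sigma_\ell}\quad\text{in }\sF(\Bun_n).
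\end{equation}

Now apply $\gr$, using Lemma \ref{numerical} and \eqref{pushforward}. By \eqref{dimension}, the total exponent of $t$ is $\nu(\mathbf e)$ plus a constant. The signs cancel, because $\dim\alpha\equiv\delta_n(e_n)-\delta_\ell(e_\ell)$ modulo two, by \eqref{parity}. Thus
$$[\gr\Aut_\sigma]\doteq\sum_{\mathbf e}t^{\nu(\mathbf e)}\alpha_*\bigl(\omega_{Y_{\mathbf e}/\Bun_n}\otimes\beta^![\gr\Aut_{\sigma_\ell}]\bigr).$$

By Proposition \ref{comparison} and Lemma \ref{halfdensity}, the left side is $\omega_{\Bun_n}^{-1/2}\otimes[\cP_x]$ up to a power of $t$. On the right, Lemma \ref{numerical} allows us to choose $\sigma_\ell$ as in Proposition \ref{borel}. The results of Section \ref{secpoincare} in rank $\ell$ then give
$$[\gr\Aut_{\sigma_\ell}]\doteq\frac{[\omega_{\Bun_\ell}^{-1/2}\otimes\Lambda_{\mathbf m}]}{\chi_t(\C[\cA_\ell])\prod_p\binom\ell p_t^{m_p}},$$
with a power of $t$ independent of $e_\ell$. For $\ell=1$ this is clear directly, as both sides are the class of the zero section. The excluded case $(\ell,g)=(2,2)$ does not occur: it would have $n>2$ and $m_1=2-2d_0\le0$, contrary to Lemma \ref{inequalities}.

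Together with \eqref{koszul}, this proves \eqref{mainformula} over sufficiently negative bundles. Twisting by a line bundle changes each side by a power of $t$ and shifts $b$. So the formula holds in general.
\end{proof}

\begin{remark}
For any two fixed points $x,y\in\cM$ we have
$$\chi_t(W_y^+,\Lambda_x)=\chi_t(\C[W_x^+])\,\chi_t(\C[W_y^+])\,\chi_t(\cP|_{(y,x)}),$$
where restrictions are derived. The right side is symmetric in $x$ and $y$. So Theorem \ref{main} computes this pairing, considered for Borel type in \cite[Theorem 1.6]{HH}, as soon as one of the two points is moderate.
\end{remark}

\section{Hodge numbers of Hecke eigensheaves}\label{secnumbers}

The singular support of $\Aut_\sigma$ is $\Nil$. So on very stable bundles of degree $e$ it is a shifted variation of Hodge structure. Its Hodge polynomial $H_\sigma^e(t)=\sum_k\operatorname{rk}(\gr^F_k)\,t^k$ is well defined up to a power of $t$.

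\begin{theorem}\label{hodgenumbers}
Let $\sigma$ be an irreducible variation of rank $n\ge2$ with fixed point $x$, and let $E$ be a very stable bundle of rank $n$ and degree $e$.
\begin{enumerate}
\item If $e=0$ and $(n,g)\neq(2,2)$, then $H^0_\sigma(t)\doteq\chi_t(\Lambda_{(E,0)}|_x)$. Up to a power of $t$, this equals
$$(1-t)^{-(n^2-1)(g-1)}\sum_{\mathbf e}t^{e_1+\dots+e_{n-1}}\chi_t\bigl(Z_{\mathbf e}(x),\cO^{\vir}\otimes\cD\bigr).$$
Here $\ell=1$, and each summand is the character of the derived fibre at $x\in\cM$ of $\alpha_*(\cO^{\vir}\otimes\cD)$, times the indicated power of $t$.
\item If $\sigma$ is unitary, then the fibres $Q_{\mathbf e}$ of $Y_{\mathbf e}\to\Bun_n$ over $E$, for $\ell=1$, are smooth, and
$$H^e_\sigma(t)\doteq\sum_{\mathbf e}(-t^{-1/2})^{\dim Q_{\mathbf e}}\sum_j(-t)^j\chi(Q_{\mathbf e},\Omega^j).$$
\item If $\sigma$ is unitary and $n=2$, then
$$H_\sigma^e(t)\doteq2^{g-1}\Bigl((1+\sqrt t)^{2g-2}+(-1)^e(1-\sqrt t)^{2g-2}\Bigr).$$
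\end{enumerate}
In (2) and (3) the implicit power of $t$ may be half-integral.
\end{theorem}
\begin{proof}
(1) Near $(E,0)$, the sheaf $\gr\Aut_\sigma$ is the Higgs bundle of the variation, viewed on the cotangent bundle. Its derived fibre at $(E,0)$ has character $(1-t)^{n^2(g-1)+1}H^0_\sigma(t)$. By Proposition \ref{comparison}, this is the character of the derived fibre of $\cP$ at $((E,0),x)$, up to a power of $t$. By the symmetry of $\cP$, it is also that of $\cP_{(E,0)}$ at $x$. Now use \eqref{koszul}, and apply Theorem \ref{main} to the moderate point $(E,0)$.

(2) A covector at $E$ killed by the codifferential of $\alpha$ is a nilpotent Higgs field. So $\alpha$ is smooth over $E$. Formula \eqref{iterated} does not use Section \ref{secpoincare}, so it holds also for $(n,g)=(2,2)$. Take its stalk at a sufficiently negative twist of $E$, with $\ell=1$ and all $p_k=0$.

By \eqref{dimension}, the coefficient of the class of $Q_{\mathbf e}$ is $t^{\dim Q_{\mathbf e}/2}$ times a constant power of $t$. Each $\dim Q_{\mathbf e}$ has the parity of $\delta_n(e)$, which accounts for the sign of the stalk. The class of $Q_{\mathbf e}$ is $\sum_j(-t)^{-j}\chi(\Omega^j)$, and Serre duality gives the stated form.

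(3) Let $Q$ be the scheme of line subsheaves $N\subset E$ with $\chi(N^{-1}E)=r$. Then $r\equiv e$ modulo two and $\dim Q=r+g-1$. It is the virtual projective bundle over the Jacobian of the complex $R\Gamma(N^{-1}E)$, whose Chern character is $r-2\Theta$. Its tangent class is $(g-1)\cO+R\Gamma(N^{-1}E)(1)$.

Put $v=\sqrt t$ and $f(z)=(v^{-1}-v\exp(-z))/(1-\exp(-z))$. By Riemann--Roch and $\int\Theta^g=g!$,
$$v^{-\dim Q}\sum_j(-t)^j\chi(Q,\Omega^j)=(v^{-1}-v)^{g-1}\Res_{z=0}f^r\,(-2f'/f)^g\,dz.$$
We have $-f'=(f-v)(f-v^{-1})/(v^{-1}-v)$. Taking $f$ as the variable, the right side becomes the coefficient of $f^{-r}$ in $2^g(f+f^{-1}-v-v^{-1})^{g-1}$. After multiplication by $(-1)^{\dim Q}$, it is the coefficient of $f^{-r}$ in
$$2^g(f+f^{-1}+v+v^{-1})^{g-1}.$$
The sum over $r\equiv e$ is obtained by evaluating at $f=\pm1$. It equals
$$2^{g-1}\bigl((v+v^{-1}+2)^{g-1}+(-1)^e(v+v^{-1}-2)^{g-1}\bigr),$$
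which is $v^{1-g}$ times the stated expression.
\end{proof}

\begin{remark}
At $t=1$, part (3) gives the known rank $2^{3g-3}$ for both parities of $e$. The Hodge numbers themselves depend on the parity. In genus two they are $(4,4)$ for even $e$. For odd $e$ there is a single Hodge number, so the rank eight local system is unitary.
\end{remark}

\end{document}
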